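\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\tr}{\partial_t+v\cdot\nabla_x}
\newcommand{\err}{\mathfrak{e}}

\begin{document}
\title[The Shakhov model with rough data]{The Shakhov model with rough data: the optimal stability radius and the zero Prandtl number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence, stability and exponential relaxation for the Shakhov model near a global Maxwellian on the torus. The constants are independent of the Knudsen number $\tau_0\in(0,1]$ and of the Prandtl number in any interval $[0,Pr_*]$. The data may be discontinuous and of large amplitude, only three velocity moments are used, and the total third moment is not required to vanish. The stability radius is of order $\tau_0$ in a truncated $B^{1/2}_{2,\infty}$ norm, and this order is optimal for every Prandtl number. When $Pr=0$, the limit is in general a non-Maxwellian steady state, and the data attracted to the Maxwellian form a graph of codimension three. We also show that positivity can be lost for every $Pr\neq1$, and we give a condition under which it persists.
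\end{abstract}
\maketitle

\section{Introduction}
\subsection{The Shakhov model}
Relaxation models replace Boltzmann's collision integral by a term that drives the gas toward a target built from a few of its moments. In the BGK model \cite{BGK} the target is the local Maxwellian, which forces the Prandtl number to be one. Shakhov \cite{Shakhov} added a cubic correction that makes the Prandtl number $Pr\ge 0$ a free parameter. On $\T^3=(\R/2\pi\mathbb{Z})^3$ his model reads
\begin{equation}\label{eq}
\partial_tF+v\cdot\nabla_xF=\frac{\nu}{\tau_0}\big(\Sh(F)-F\big),\qquad F|_{t=0}=F_0,\qquad \nu=\rho^\eta T^w .
\end{equation}
Here $\tau_0>0$ is the Knudsen number and $\eta,w\in\R$ are fixed. The macroscopic fields are
\[
(\rho,\ \rho U,\ 3\rho T,\ q)=\int_{\R^3}\big(1,\ v,\ |v-U|^2,\ (v-U)|v-U|^2\big)F\,dv,
\]
and the target is
\[
\Sh(F)=\M\Big[1+(1-Pr)\frac{q\cdot(v-U)}{10\rho T^2}\Big(\frac{|v-U|^2}{T}-5\Big)\Big],\qquad
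\M=\frac{\rho}{(2\pi T)^{3/2}}e^{-\frac{|v-U|^2}{2T}} .
\]
We put
\[
m=(2\pi)^{-3/2}e^{-|v|^2/2},\qquad \psi=\tfrac1{10}\,v(|v|^2-5)\,m .
\]
For each $p\in\R^3$, the function $m+e^{-Pr\,t/\tau_0}p\cdot\psi$ solves \eqref{eq}. In particular, $m+p\cdot\psi$ is a steady state when $Pr=0$.

Bae and Yun \cite{BY} studied \eqref{eq} for fixed $Pr$ and $\tau_0$, with $(F_0-m)/\sqrt m$ small in a Sobolev norm of order $N\ge3$. For $Pr=0$ they also assumed
\begin{equation}\label{third}
\int_{\T^3\times\R^3}F_0\,v|v|^2\,dvdx=0 .
\end{equation}
Our aim is to remove the smoothness, the Gaussian decay and condition \eqref{third}, and to find how the admissible size of the perturbation depends on $Pr$ and $\tau_0$.

\subsection{Main results}
We write $F=m+f$ and always take \emph{normalized} data:
\[
\int_{\T^3\times\R^3}(1,v,|v|^2)f_0\,dvdx=0 .
\]
With $\delta_yf=f(\cdot+y,\cdot)-f$, define
\begin{gather*}
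\|f\|_{X^p}=\int_{\R^3}\jv^3\|f(\cdot,v)\|_{L^p_x}dv,\qquad
\|f\|_{st}=\sup_{s\ge0}\Big\|\int_{\R^3}\jv^3|f(x-sv,v)|\,dv\Big\|_{L^\infty_x},\\
\|f\|_{B}=\|f\|_{X^2}+\sup_{y\in\R^3}\frac{\|\delta_yf\|_{X^2}}{(\tau_0+|y|)^{1/2}},\qquad
\|f\|_*=\|f\|_{st}+\frac{1}{\tau_0}\|f\|_B .
\end{gather*}
The weight $\jv^3$ is the one needed to define $q$. The norm $\|\cdot\|_B$ measures $B^{1/2}_{2,\infty}$ regularity, which is critical for the Navier--Stokes scaling, but only on scales above the mean free path.

A \emph{mild solution} is a measurable $F$ that satisfies \eqref{eq} in integral form along characteristics, with $\|F(t)\|_{X^\infty}$ bounded and $\rho,T$ bounded below by positive constants on compact time intervals.

\begin{theorem}\label{main}
Let $Pr_*,A\ge1$. There are $\varepsilon_0,\lambda,C>0$, depending only on $Pr_*,A,\eta,w$, such that the following holds for all $0\le Pr\le Pr_*$ and $0<\tau_0\le1$. If $f_0$ is normalized and
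\[
\|f_0\|_{X^\infty}\le A,\qquad \varepsilon:=\|f_0\|_*\le\varepsilon_0,
\]
then \eqref{eq} has a unique global mild solution. It has the following properties.
\begin{enumerate}
\item For all $t\ge0$, $f(t)$ is normalized and $\|f(t)\|_*\le C\varepsilon$.
\item There is $q_\infty\in\R^3$ such that
\[
\|F(t)-m-q_\infty\cdot\psi\|_{X^\infty}\le e^{-t/(2\tau_0)}\|f_0\|_{X^\infty}+C\varepsilon e^{-\mu t}.
\]
If $Pr>0$, then $q_\infty=0$ and $\mu=\min\{\lambda\tau_0,Pr/\tau_0\}$. If $Pr=0$, then $|q_\infty|\le C\tau_0\varepsilon$ and $\mu=\lambda\tau_0$.
\item Any two such solutions satisfy
\begin{equation}\label{stab}
\sup_{t\ge0}\|F(t)-F'(t)\|_{X^2}\le C\|F_0-F_0'\|_{X^2}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
(i) We have $\|f\|_*\le C\tau_0^{-3/2}\|f\|_{X^\infty}$ and $\|f\|_{X^\infty}\le C\|f/\sqrt m\|_{L^2_vH^2_x}$. So for fixed $\tau_0$ no regularity is needed, and the data of \cite{BY} are covered. The case $\tau_0>1$ follows by considering $F(nt,nx,v)$ with an integer $n\ge\tau_0$.

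(ii) The theorem applies for all $\tau_0\le 1$ to $f_0=\tau_0f_1$, if $f_1$ is normalized and small in $L^1(\jv^3dv;L^\infty\cap B^{1/2}_{2,\infty})$. This allows ill-prepared data with jumps across smooth surfaces.
\end{remark}

The macroscopic fields may also be far from equilibrium on a small set.

\begin{corollary}\label{large}
There is $\varepsilon_1>0$, depending only on $Pr_*,A,\eta,w$, with the following property. Let $0\le Pr\le Pr_*$, $0<\tau_0\le1$, and let $f_0$ be normalized, with
\[
F_0\ge A^{-1}\mathbf 1_{|v|\le1},\qquad |f_0|\le\phi(x)\jv^{-7},\qquad \|\phi\|_{L^\infty}\le A,\qquad \|\phi\|_{L^2}\le\varepsilon_1\tau_0^{3/2}.
\]
Then \eqref{eq} has a unique global mild solution. It converges exponentially in $X^\infty$ to some $m+q_\infty\cdot\psi$, with $q_\infty=0$ if $Pr>0$.
\end{corollary}

The condition $\|f_0\|_B\le\varepsilon_0\tau_0$ in Theorem \ref{main} is optimal up to the constant.

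\begin{theorem}\label{sharp}
\begin{enumerate}
\item Let $Pr\ge0$ and $C_*\ge1$. There is $R$ such that, for all small $\tau_0$, the following assertion is false: the normalized data with
$\|f_0\|_{X^\infty}+\|f_0\|_B\le R\tau_0$
have global mild solutions that satisfy \eqref{stab} with $C=C_*$.
\item Let $Pr=0$. For all small $\tau_0$, the steady state $m+12\tau_0\psi_1$ is linearly unstable. It is also unstable in the sense of Lyapunov under normalized perturbations in $X^\infty$.
\end{enumerate}
\end{theorem}

The next theorem gives the condition that must replace \eqref{third} for the limit to be $m$.

\begin{theorem}\label{zero}
Let $Pr=0$ and fix $\tau_0\in(0,1]$. Let $X_0$ be the space of normalized $f\in X^\infty$ with $\int fv|v|^2dvdx=0$.
\begin{enumerate}
\item There are $r>0$ and a Lipschitz map $\mathfrak p$ from the ball of radius $r$ in $X_0$ to $\R^3$, with $|\mathfrak p(f)|\le C\|f\|_{X^\infty}^2$, such that for $|p|\le r$ the solution starting from $m+f+p\cdot\psi$ converges to $m$ if and only if $p=\mathfrak p(f)$.
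\item There is $\varphi\in C_c^\infty(\R^3;\mathbb C)$ such that $F_0=m+\epsilon\operatorname{Re}(e^{ix_1}\varphi)$, which satisfies \eqref{third}, has $q_\infty\ne0$ for all small $\epsilon>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sign}
Fix $Pr\ge0$, $\tau_0\in(0,1]$ and $A\ge 1$.
\begin{enumerate}
\item If $Pr\ne1$, there is a normalized $f_1\in C_c^\infty(\T^3\times\R^3)$ such that, for all small $\epsilon>0$, the solution with the positive datum $m+\epsilon f_1$ takes negative values. If $Pr=0$, this datum can be chosen to satisfy \eqref{third}.
\item There is $c>0$ such that the following holds for small $\epsilon>0$. Let $F$ be as in Theorem \ref{main}, with
\[
\|f_0\|_*\le\epsilon,\qquad F_0\ge\exp\big(-c\epsilon^{-2/3}-|v|^2/4\big).
\]
Then $F\ge0$ for all time if and only if $q_\infty=0$. In particular, $F\ge0$ if $Pr>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
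The data in Theorem \ref{zero}(2) and Theorem \ref{sign}(1) satisfy the hypotheses of \cite[Theorem 1.1]{BY}, which we quote from the arXiv version. A classical solution with small energy is a mild solution. Hence the non-negativity assertion (1) of that theorem fails for $Pr\neq1$, and its decay assertion (3) fails for $Pr=0$.
\end{remark}

\begin{remark}
Theorem \ref{sharp} concerns stability and does not assert blow-up. If only the $X^\infty$ norm of the data is prescribed, our results place the radius of uniform stability between the orders $\tau_0^{3/2}$ and $\tau_0$. We do not determine it in that norm.
\end{remark}

\subsection{Novelties and difficulties}
Since the data cannot be differentiated, the proof rests on a single $L^2$ estimate for the difference of two solutions. The estimate requires smallness in $L^\infty\cap L^{3,\infty}$. Applied to a solution and its translates, it propagates the $B^{1/2}_{2,\infty}$ norm, which in turn controls the $L^{3,\infty}$ norm. Velocity averaging then recovers the $L^\infty$ bound.

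The main difficulty is uniformity as $Pr\to0$. The heat flux is then no longer damped by collisions, but its equation contains the product of the traceless stress and the velocity. This term is not in divergence form, and a direct estimate loses a factor $\tau_0^{-1}$. We use the balance law for the stress to write it as a time derivative plus terms controlled by the dissipation. The time derivative becomes a cubic correction of the energy. The same product makes the total heat flux drift, which leads to Theorem \ref{zero}.

Several tools come from earlier work. The splitting of the solution follows \cite{Caf,GMM}, the passage from $L^2$ to $L^\infty$ follows \cite{Guo}, and the compensating function is that of \cite{SK,Kaw}. Hardy-type inequalities were used for the $L^2$ stability of critical Navier--Stokes solutions in \cite{KPS}. Deducing regularity from stability under translations is classical for conservation laws \cite{Kru}. Theorem \ref{sharp}(1) combines the shear flow of \cite{DM,BT} with the error formula for Lipschitz semigroups \cite{Bre}.

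\subsection{Brief history}
\noindent(1) BGK and ES-BGK models: Weak solutions and uniqueness for the BGK model are due to \cite{Per,PP}, and smooth solutions near equilibrium were constructed in \cite{Yun1,Yun2}. Following the work \cite{DHWY} on the Boltzmann equation, data of large amplitude were treated at fixed Knudsen number in \cite{DWY,BKLY}; see also \cite{Lee}. Conditions on the freely transported datum, similar to our use of $\|\cdot\|_{st}$, appear in these works. They rely on positivity and relative entropy, which Theorem \ref{sign}(1) makes unavailable here.

\noindent(2) Small Knudsen number: For the Boltzmann equation, uniform estimates for smooth perturbations of size $\tau_0$ go back to \cite{BU}, and polynomial weights were reached in \cite{BMM}. The closest result at critical regularity that we know is \cite{CGT}. It obtains the Navier--Stokes limit of the Boltzmann and Landau equations for well-prepared fluid data in $H^{1/2}$, not necessarily small, with kinetic data in $H^\ell_x$, $\ell>3/2$.

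\noindent(3) Shakhov model: The only earlier global result for the nonlinear Cauchy problem that we know is \cite{BY}. The linearization, the eight-dimensional kernel at $Pr=0$ and the evolution law of the total third moment are taken from that paper. The spectrum of the linearization at $m$ was described in \cite{KK}.

\subsection{Notations}
Except in Section \ref{s:shear}, we measure $t$ and $x$ in units of $\tau_0$. The equation becomes
\[
(\tr)F=\nu(\Sh-F)\quad\text{on }\Omega=(\R/2\pi L\mathbb Z)^3,\qquad L=1/\tau_0\ge1,
\]
and $\mu$ becomes $\lambda/L^2$ if $Pr=0$ and $\min\{\lambda/L^2,Pr\}$ if $Pr>0$.
\begin{itemize}
\item Norms are now taken over $\Omega$. The norms of $X^\infty$ and $\|\cdot\|_{st}$ are unchanged, and
\[
\|f\|_*=\|f\|_{st}+L^{-1/2}\|f\|_{X^2}+\sup_y(1+|y|)^{-1/2}\|\delta_yf\|_{X^2}.
\]
\item $|\cdot|_1$ and $|\cdot|_H$ are the norms of $L^1(\jv^3dv)$ and $H=L^2(m^{-1}dv)$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ or $L^2(\Omega;H)$, and
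\[
n(h)=L^{-1/2}\|h\|+\sup_y(1+|y|)^{-1/2}\|\delta_yh\|,\qquad \|h\|_Z=\|e^{|v|^2/3}h\|_{L^\infty_{x,v}} .
\]
Note that $\|h\|_{X^2}\le C\|h\|$ and $\|h\|_{X^\infty}+\||h|_H\|_\infty\le C\|h\|_Z$.
\item $\bar u$ is the mean of $u$ over $\Omega$, and $\tilde u=u-\bar u$. The parts of $u$ with frequencies $|\xi|\le\theta$ and $|\xi|>\theta$ are $u_{\le\theta}$ and $u_{>\theta}$. The operator $\Lambda$ has symbol $|\xi|/\langle\xi\rangle$.
\item In Sections 2--5, $C$ and $c$ depend only on $Pr_*,\eta,w$, while $C_A$ may also depend on $A$.
\end{itemize}

Section 2 treats the linearization and Section 3 the local theory. The difference estimate is proved in Section 4, and Theorem \ref{main} and Corollary \ref{large} in Section 5. Section 6 contains the proof of Theorem \ref{sharp}, and Section 7 those of Theorems \ref{zero} and \ref{sign}.

\section{Linearization}
\subsection{Linearization of the Shakhov operator}
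Let $a(f)=(b,\sigma,Q)\in\R^{13}$, where
\[
b=\int(1,v,|v|^2)f\,dv,\quad \sigma=\int\Big(v\otimes v-\frac{|v|^2}3I\Big)f\,dv,\quad Q=\int v(|v|^2-5)f\,dv,
\]
and let $j=\int vf\,dv$. Then $\nu$ and $\Sh$ are smooth functions of $a$ on the open set $\mathcal A=\{\rho>0,\ T>0\}$. Let $\Sigma$ be the traceless part of $\int(v-U)\otimes(v-U)F\,dv$. Expanding around $U$ gives
\begin{equation}\label{fields}
\Sigma=\sigma-\rho\Big(U\otimes U-\frac{|U|^2}{3}I\Big),\qquad Q=q+2\Sigma U+\rho U\big(|U|^2+5(T-1)\big).
\end{equation}
The target $\Sh$ has the same $\rho,U,T$ as $F$, no traceless stress, and heat flux $(1-Pr)q$. Hence
\begin{equation}\label{moments}
b(\Sh-F)=0,\qquad \sigma(\Sh-F)=-\Sigma,\qquad Q(\Sh-F)=-Pr\,q-2\Sigma U .
\end{equation}
In particular, the normalization $\bar b=0$ is preserved in time.

Let $P_c$ be the orthogonal projection in $H$ onto $\operatorname{span}\{m,vm,|v|^2m\}$, and let $P_{nc}f=Q(f)\cdot\psi$. Since $\langle\psi_i,\psi_k\rangle_H=\delta_{ik}/10$ and $b(\psi_i)=0$, the map $P_{nc}$ is an orthogonal projection with $P_cP_{nc}=0$. Set
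\[
P=P_c+P_{nc},\qquad u^\perp=(I-P)u,\qquad P_{Pr}=P_c+(1-Pr)P_{nc},\qquad L_{Pr}=P_{Pr}-I .
\]
Then $L_{Pr}u=-u^\perp-Pr\,P_{nc}u$ and $\sigma(u)=\sigma(u^\perp)$. The remainder $\Gamma=\Sh-m-P_{Pr}f$ depends on $f$ only through $a$. Given two states, we write $\Delta\phi=\phi-\phi'$ for any quantity $\phi$.

\begin{lemma}\label{structure}
There is $r_0>0$ such that, for $|a|,|a'|\le r_0$, we have $\frac12\le\nu\le2$, $|\partial_a^k\Sh|\le Ce^{-|v|^2/3}$ for $k\le2$, $|\Delta\nu|\le C|\Delta b|$, and
\begin{align*}
|\Delta\Gamma|_H+|\Delta(q-Q)|&\le C(|a|+|a'|)|\Delta b|+C(|b|+|b'|)|\Delta a|,\\
|\Delta(\Sigma-\sigma)|+|\Delta(U-j)|&\le C(|b|+|b'|)|\Delta b| .
\end{align*}
If $b=0$, then $\nu=1$ and $\Sh=m+(1-Pr)Q\cdot\psi$.
\end{lemma}
\begin{proof}
The fields $\rho,U,T$ depend only on $b$ and are close to $1,0,1$. The derivatives of $\Sh$ are polynomials in $v$ times $\M$. This gives the first three bounds, and the last assertion follows from \eqref{fields}.

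Both $\Gamma$ and $q-Q$ vanish on $\{b=0\}$ and have zero differential at $a=0$. So their derivatives in $b$ are $O(|a|)$, and their derivatives in $(\sigma,Q)$ are $O(|b|)$. The functions $\Sigma-\sigma$ and $U-j$ depend only on $b$ and vanish to second order at $0$. We conclude by integrating along the segment from $a'$ to $a$.
\end{proof}

\subsection{Properties of the linear term}
The next lemma recovers dissipation on the whole range of $P$. It does not involve $Pr$.

\begin{lemma}\label{comp}
There is a real quadratic form $\mathcal I$, with $|\mathcal I(u)|\le C\|u\|^2$, such that
\[
\frac d{dt}\mathcal I(u)\ge c\|\Lambda u\|^2-C\|u^\perp\|^2-C\|G\|^2
\]
whenever $u\in C_tL^2(\Omega;H)$ and $(\tr)u=G\in L^\infty_tL^2(\Omega;H)$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projection onto the space $\mathcal V$ of complex polynomials of degree at most $4$ multiplied by $m$. For $|\omega|=1$, write the Hermitian operator $A_\omega=\Pi(v\cdot\omega)\Pi$ on $\mathcal V$ as $\sum_k\alpha_k\Pi_k$, with distinct eigenvalues $\alpha_k$. If $p=Pp$ and $A_\omega p=\alpha p$, then $(v\cdot\omega)p=\alpha p$, so $p=0$. Therefore $\sum_k\Pi_k(I-P)\Pi_k$ is positive definite on $\mathcal V$. The skew-Hermitian operator
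\[
K=\sum_{k\ne l}\frac{\Pi_k(I-P)\Pi_l}{\alpha_k-\alpha_l}
\quad\text{satisfies}\quad
[K,A_\omega]+I-P=\sum_k\Pi_k(I-P)\Pi_k .
\]
With the same $K$, the left side remains positive definite for nearby $\omega$. By compactness we can choose skew-Hermitian $K_\omega$ from a finite set so that $[K_\omega,A_\omega]+I-P\ge c$ on $\mathcal V$ for all $\omega$.

For $\xi=|\xi|\omega\neq0$, the coefficient $p=\Pi\hat u(\xi)$ satisfies
\[
\partial_tp+i|\xi|A_\omega p=-i|\xi|\Pi(v\cdot\omega)(I-\Pi)\hat u+\Pi\hat G .
\]
The operator $\Pi(v\cdot\omega)$ is bounded on $H$, and both $(I-\Pi)\hat u$ and $(I-P)p$ have norm at most $|\hat u^\perp|_H$. Hence
\[
\frac d{dt}\langle iK_\omega p,p\rangle_H\ge c|\xi||\hat u|_H^2-C|\xi||\hat u^\perp|_H^2-C|\hat u|_H|\hat G|_H .
\]
Multiply by $|\xi|/\langle\xi\rangle^2$, apply Young's inequality to the last term, and sum over $\xi\neq0$.
\end{proof}

\section{Local solution}
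\subsection{Estimates on a large torus}
\begin{lemma}\label{spaces}
Let $k\in L^\infty(\Omega)$. With constants independent of $L\ge1$:
\begin{enumerate}
\item $\|k\|_{L^6}\le Cn(k)^{1/3}(n(k)+\|k\|_\infty)^{2/3}$.
\item $\|k\phi\|\le C(n(k)+\|k\|_\infty)\|\Lambda\phi\|$ for scalar or $H$-valued $\phi$ with $\bar\phi=0$.
\item $\big(\int\jv^{-4}|k(x-rv)|^pdv\big)^{1/p}\le C(1+r^{-3/p})\|k\|_{L^p}$ for $r>0$ and $1\le p<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $n=n(k)>0$. We first show that
\begin{equation}\label{weak}
\|k\|_{L^{3,\infty}}^3\le Cn^2(n+\|k\|_\infty).
\end{equation}
Averaging $\|\delta_yk\|^2$ over $|y|\le1/\theta$ gives $\|k_{>\theta}\|\le Cn\theta^{-1/2}$ for $0<\theta\le1$. By Cauchy--Schwarz on dyadic frequency shells and the bound $|\bar k|\le n/L$, we get $\|k_{\le\theta}\|_\infty\le C_1n\theta$ for $1/L\le\theta\le1$.

Given $s>0$, put $\theta=s/(2C_1n)$. If $1/L\le\theta\le1$, then
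\[
|\{|k|>s\}|\le4s^{-2}\|k_{>\theta}\|^2\le Cn^3s^{-3}.
\]
If $\theta<1/L$, then $|\Omega|\le Cn^3s^{-3}$. If $\theta>1$ and $s\le\|k\|_\infty$, splitting at frequency $1$ gives the bound $Cn^2s^{-2}\le Cn^2\|k\|_\infty s^{-3}$. This proves \eqref{weak}.

Part (1) follows from \eqref{weak} and $\|k\|_{L^6}^6\le C\|k\|_\infty^3\|k\|_{L^{3,\infty}}^3$. For (2), the H\"older and Sobolev inequalities in Lorentz spaces \cite{ON} give
\[
\|k\phi_{\le1}\|\le C\|k\|_{L^{3,\infty}}\|\phi_{\le1}\|_{L^{6,2}}\le C\|k\|_{L^{3,\infty}}\|\nabla\phi_{\le1}\| .
\]
The constants are independent of $L$ by scaling. Also $\|\nabla\phi_{\le1}\|+\|\phi_{>1}\|\le C\|\Lambda\phi\|$, which proves the scalar case. The $H$-valued case follows by expansion in an orthonormal basis. Part (3) follows from the change of variables $y=x-rv$ and the bound
\[
\sup_{x}\sum_{l\in\mathbb Z^3}r^{-3}\big\langle(x+2\pi Ll)/r\big\rangle^{-4}\le C(r^{-3}+L^{-3}).\qedhere
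\]
\end{proof}

\subsection{The truncated equation}\label{s:trunc}
Let $\mathcal K\subset\mathcal A$ be compact, and let $\vartheta\in C_c^\infty(\mathcal A;[0,1])$ equal $1$ on $\mathcal K$. Replace $\nu$ by $\vartheta(a)\nu+1-\vartheta(a)$ and $\Sh$ by $\vartheta(a)\Sh+(1-\vartheta(a))m$. The new $\nu$ and its derivatives in $a$ are bounded, and the new $\Sh$ and its derivatives are bounded by Gaussians. Since $\|a(f)\|_{L^p}\le C\|f\|_{X^p}$, the truncated collision term $\mathcal C$ satisfies, for $p=2,\infty$,
\begin{equation}\label{lip}
\begin{split}
\|\mathcal C(F)\|_{X^\infty}&\le C_{\mathcal K}(1+\|F\|_{X^\infty}),\\
\|\mathcal C(F)-\mathcal C(F')\|_{X^p}&\le C_{\mathcal K}(1+\|F'\|_{X^\infty})\|F-F'\|_{X^p}.
\end{split}
\end{equation}
Free transport is an isometry of $X^p$. Picard iteration and Gronwall's lemma therefore give a unique global solution of the truncated equation for each $F_0\in X^\infty$. It solves the original equation as long as $a\in\mathcal K$.

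We record two consequences. First, mild solutions are unique, because on a compact time interval any two of them solve a common truncated equation. Second, let $F_s=m$, or $F_s=m+p\cdot\psi$ if $Pr=0$, and let $e^{t\mathcal L}$ be the flow linearized at $F_s$. The first order Taylor expansion of $\mathcal C$ at $F_s$ has a quadratic remainder in $X^\infty$. So, for small $f_1$, the solution with datum $F_s+f_1$ satisfies
\begin{equation}\label{taylor}
F(t)=F_s+e^{t\mathcal L}f_1+O(\|f_1\|_{X^\infty}^2)\quad\text{in }X^\infty
\end{equation}
on any given bounded time interval.

\subsection{Decomposition of the solution}
Take $\mathcal K=\{|a|\le r_0/2\}$, with $\vartheta$ supported in $\{|a|<r_0\}$. Split the solution of the truncated equation as $f=g+h$, where
\begin{equation}\label{split}
\begin{aligned}
(\tr+\nu)g&=0,&g(0)&=f_0,\\
(\tr+\nu)h&=\nu(\Sh-m),&h(0)&=0 .
\end{aligned}
\end{equation}
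By Lemma \ref{structure},
\begin{align}
|g(t,x,v)|&\le e^{-t/2}|f_0(x-tv,v)|,\label{g}\\
|h(t,x,v)|&\le Ce^{-|v|^2/3}\int_0^te^{-r/2}|a(t-r,x-rv)|\,dr .\label{h}
\end{align}
Define
\[
\beta(t)=\|f_0\|_{st}+\sup_{s\le t}\big(\|h(s)\|_Z+n(h(s))\big)+\Big(L^{-3}\int_0^t\|\tilde h\|^2ds\Big)^{1/2}.
\]
Since $(\tr)h$ is bounded in $Z$, the norm $\|h(t)\|_Z$ is continuous and $h\in C_tL^2(\Omega;H)$. So $\beta$ is continuous. Moreover $|a|\le C\beta$, so the truncation is inactive while $\beta$ is small.

\section{Coercivity estimate for differences}
\begin{proposition}\label{key}
There are $\beta_0,\lambda_0\in(0,\frac14)$, depending only on $Pr_*,\eta,w$, with the following property. Let $f_0,f_0'$ be normalized, with $X^\infty$ norms at most $A$, and suppose that $\beta(t_*),\beta'(t_*)\le\beta_0$. Put
\[
u=h-h',\qquad z=g-g',\qquad d_0=\|f_0-f_0'\|_{X^2}.
\]
Then $\|u(t)\|+\|z(t)\|_{X^2}\le C_Ad_0$ on $[0,t_*]$. If $f_0'$ is a translate of $f_0$, then also $\|u(t)\|\le C_Ad_0e^{-\lambda_0t/L^2}$.
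\end{proposition}
\begin{proof}
We take $\beta_0$ so small that the truncation is inactive. Set
\[
D_0=\|u^\perp\|^2+Pr\|P_{nc}u\|^2,\qquad D=D_0+\|\Lambda u\|^2,\qquad W(t)=d_0+\sup_{s\le t}\|u(s)\| .
\]

\noindent$\bullet$ {\bf Step 1.} \emph{The size of the errors.}
We have $(\tr+\nu)z=-(\Delta\nu)g'$ and $\|g'\|_{X^\infty}\le Ae^{-t/2}$. Hence
\[
e^{t/2}\|z(t)\|_{X^2}\le d_0+CA\int_0^t(\|z\|_{X^2}+\|u\|)\,ds,
\]
and Gronwall's lemma gives $\|z\|_{X^2}\le C_A(1+t)e^{-t/2}W$. Put $\gamma=\beta_0e^{-t/2}$ and $\zeta=|z|_1+\overline{|z|_1}$. Then $|g|_1,|g'|_1\le\gamma$ by \eqref{g}, and
\begin{equation}\label{rho}
\|\zeta\|+\gamma\|u\|\le\varrho:=C_Ae^{-t/4}W .
\end{equation}
Introduce the functions
\[
\kappa=|h|_H+|h'|_H+\frac{\beta_0}L+\gamma,\qquad \kappa_0=|\tilde h|_H+|\tilde h'|_H+\gamma,\qquad Y=\zeta+\kappa|\tilde u|_H+\kappa_0|\bar u|_H .
\]
Since $|\bar h|_H,|\bar h'|_H\le\beta_0/L$, we have $\kappa_0\le C\kappa\le C\beta_0$. All moments of $f,f'$ of order at most three are $O(\kappa)$, and their mean-free parts are $O(\kappa_0)$. Because $\bar b=\bar b'=0$, we get $|b|+|b'|\le C\kappa_0$ and $|\Delta b|\le C(|\tilde u|_H+\zeta)$. Thus
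\begin{equation}\label{Y}
\kappa|\Delta b|+\kappa_0|\Delta a|+\kappa_0|u|_H\le CY .
\end{equation}
Lemma \ref{spaces}(2), with $k=\kappa-\gamma$, shows that
\begin{equation}\label{mult}
\|\kappa\phi\|\le C\beta_0\|\Lambda\phi\|+\gamma\|\phi\|\qquad\text{if }\bar\phi=0 .
\end{equation}
Consequently $\|Y\|\le C\err$, where
\[
\err=\beta_0\sqrt D+\varrho+\chi\|\bar u\|,\qquad \chi=L^{-3/2}(\|\tilde h\|+\|\tilde h'\|),\qquad \int_0^{t_*}\chi^2dt\le4\beta_0^2 .
\]
We call a term \emph{admissible} if it is $O(\mathcal R)$, with $\mathcal R=\err\sqrt D+\err^2+\varrho\|u\|$.

\smallskip
\noindent$\bullet$ {\bf Step 2.} \emph{The energy identity.}
By \eqref{split}, $(\tr)u=G$, where
\[
G=\nu L_{Pr}u+E,\qquad E=\nu P_{Pr}z+\nu\Delta\Gamma+(\Delta\nu)(\Sh'-m-h').
\]
Lemma \ref{structure} and \eqref{Y} give $|E|_H\le CY$. Hence
\begin{equation}\label{G}
\|G\|\le C(\sqrt{D_0}+\err).
\end{equation}
Free transport is unitary on $L^2(\Omega;H)$ and $\nu\ge\frac12$. So, for almost every $t$,
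\[
\frac12\frac d{dt}\|u\|^2+\frac12D_0\le\langle E,u^\perp\rangle+\langle P_cE,u\rangle+\frac1{10}\int_\Omega Q(E)\cdot Q(u)\,dx .
\]
The first term on the right is admissible. For the other two, write $G=\Delta[\nu(\Sh-F)]+\Delta[\nu g]$. The last term satisfies $|\Delta[\nu g]|_1\le C(\zeta+\gamma|\Delta b|)$, which is $O(\varrho)$ in $L^2(\Omega)$. By \eqref{moments}, $b(E)=b(\Delta[\nu g])$, so $\langle P_cE,u\rangle$ is admissible. Also by \eqref{moments},
\[
Q(E)=-Pr\big(\Delta[\nu q]-\nu Q(u)\big)-2\Delta[\nu\Sigma U]+Q(\Delta[\nu g]).
\]
Here $\Delta[\nu q]-\nu Q(u)=(\Delta\nu)q'+\nu\Delta(q-Q)+\nu Q(z)=O(Y)$, and $Pr\|Q(u)\|\le C\sqrt{D_0}$. We obtain
\begin{equation}\label{energy}
\frac12\frac d{dt}\|u\|^2+\frac12D_0\le C\mathcal R-\frac15\mathcal T,\qquad \mathcal T=\int_\Omega\Delta[\nu\Sigma U]\cdot Q(u)\,dx .
\end{equation}

\noindent$\bullet$ {\bf Step 3.} \emph{The stress term.}
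Let $\Xi=\nu'\Sigma'$, so that $\Delta[\nu\Sigma U]=\Delta[\nu\Sigma]\,U+\Xi\,\Delta U$. Since $\sigma(u)=\sigma(u^\perp)$, Lemma \ref{structure} and \eqref{Y} give
\[
|\Delta[\nu\Sigma]|\le C(|u^\perp|_H+Y),\qquad |U||Q(u)|\le CY .
\]
So the contribution of $\Delta[\nu\Sigma]\,U$ is admissible.

Next, $\Delta U=j(\tilde u)+O(\zeta+\kappa_0|\Delta b|)$ and $|\Xi|\le C\kappa$. The error contributes at most $C\int(\zeta|u|_H+Y^2)dx$. As $j(\tilde u)$ has mean zero, it follows that
\[
\mathcal T=\int_\Omega\big(\Xi\,j(\tilde u)\cdot Q(\tilde u)+\tilde\Xi\,j(\tilde u)\cdot Q(\bar u)\big)dx+O(\mathcal R).
\]
Put $J_1=j(\tilde u)_{\le1}$, $J_2=Q(\tilde u)_{\le1}$ and $J_0=Q(\bar u)$. Since $\Xi=\sigma'+O(|b'|)$, we have $\|\tilde\Xi\|\le C\|\kappa_0\|$. Together with \eqref{mult}, this gives
\begin{equation}\label{J}
\|\kappa J_1\|+\|\kappa J_2\|+\|\kappa_0J_0\|+\|\tilde\Xi\|\,|J_0|\le C\err .
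\end{equation}
Because $\|u_{>1}\|\le C\sqrt D$, we may replace first $j(\tilde u)$ by $J_1$ and then $Q(\tilde u)$ by $J_2$, with admissible errors.

By \eqref{moments}, the stress of $f'$ obeys the balance laws
\[
\Xi=-\partial_t\sigma'-\sum_l\partial_{x_l}\mathsf M_l,\qquad \tilde\Xi=-\partial_t\tilde\sigma'-\sum_l\partial_{x_l}\tilde{\mathsf M}_l,\qquad \mathsf M_l=\sigma(v_lf'),
\]
in the sense of distributions. The $J_i$ are trigonometric polynomials in $x$ with Lipschitz coefficients in $t$, so we may integrate by parts. With
\[
\mathcal N=\int_\Omega(\sigma'J_1\cdot J_2+\tilde\sigma'J_1\cdot J_0)\,dx,\qquad |\mathcal N|\le C\beta_0\|u\|^2,
\]
we find
\begin{align*}
\mathcal T+\frac{d\mathcal N}{dt}={}&\int_\Omega\big(\sigma':\partial_t(J_1\otimes J_2)+\tilde\sigma':\partial_t(J_1\otimes J_0)\big)dx\\
&+\sum_l\int_\Omega\big(\mathsf M_l:\partial_{x_l}(J_1\otimes J_2)+\tilde{\mathsf M}_l:\partial_{x_l}J_1\otimes J_0\big)dx+O(\mathcal R).
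\end{align*}
Each integrand is bounded by
\[
C(\kappa|J_1|+\kappa|J_2|+\kappa_0|J_0|)\sum_{i=0}^2|\nabla_{t,x}J_i| .
\]
Taking moments of $(\tr)u=G$ at frequencies $|\xi|\le1$ yields $\|\nabla_{t,x}J_i\|\le C(\|\Lambda u\|+\|G\|)$. By \eqref{G} and \eqref{J},
\begin{equation}\label{normal}
\mathcal T=-\frac{d\mathcal N}{dt}+O(\mathcal R).
\end{equation}

\noindent$\bullet$ {\bf Step 4.} \emph{The corrected energy.}
Let $\mathcal E=\frac12\|u\|^2-\frac15\mathcal N-\theta\mathcal I(u)$. For a small fixed $\theta>0$ and small $\beta_0$, we have $\frac14\|u\|^2\le\mathcal E\le\|u\|^2$. Lemma \ref{comp}, \eqref{G}, \eqref{energy} and \eqref{normal} give $\frac d{dt}\mathcal E+cD\le C\mathcal R$. We decrease $\beta_0$, independently of $A$, and use Young's inequality to get
\begin{equation}\label{final}
\frac{d\mathcal E}{dt}+cD\le C_Ae^{-t/4}W^2+C\chi^2\|\bar u\|^2 .
\end{equation}
Since $\mathcal E(0)=0$, it follows that
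\[
W(t)^2\le2d_0^2+\int_0^t(C_Ae^{-s/4}+C\chi^2)W^2ds .
\]
Gronwall's lemma gives $W\le C_Ad_0$, and Step 1 then bounds $z$.

If $f_0'$ is a translate of $f_0$, then $h'$ is the same translate of $h$. So $\bar u=0$ and $D\ge\|u\|^2/(2L^2)$. In this case \eqref{final} gives $\frac d{dt}\mathcal E+cL^{-2}\mathcal E\le C_Ad_0^2e^{-t/4}$, which implies the stated decay.
\end{proof}

\section{Global existence}
\subsection{Proof of Theorem \ref{main}}
\noindent$\bullet$ {\bf Step 1.} \emph{Uniform bounds.}
Suppose $\beta(t_*)\le\beta_0$. Apply Proposition \ref{key} with $f_0'=0$ and with $f_0'=f_0(\cdot+y,\cdot)$. On $[0,t_*]$ this gives
\[
\|h\|\le C_A\varepsilon L^{1/2},\qquad \|\delta_yh\|\le C_A\varepsilon(1+|y|)^{1/2}e^{-\lambda_0t/L^2}.
\]
Since $-\tilde h$ is the average of $\delta_yh$ over a period cell, we obtain
\begin{equation}\label{n}
n(h)\le C_A\varepsilon,\qquad n(\tilde h)\le C_A\varepsilon e^{-\lambda_0t/L^2},\qquad L^{-3}\int_0^{t_*}\|\tilde h\|^2dt\le C_A\varepsilon^2 .
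\end{equation}
Let $k=|h|_H$ and $\alpha=\sup_{t\le t_*}\|k\|_\infty$. Then $n(k)\le n(h)$ and $|a|\le C(\varepsilon+k)$. By \eqref{h}, the inequalities of Minkowski and H\"older, and Lemma \ref{spaces}(3),
\begin{equation}\label{aver}
\begin{split}
k(t,x)&\le C\int_0^te^{-r/2}\Big(\int e^{-|v|^2/6}|a(t-r,x-rv)|^2dv\Big)^{1/2}dr\\
&\le C\varepsilon+C\int_0^te^{-r/2}(1+r^{-1/2})\|k(t-r)\|_{L^6}\,dr .
\end{split}
\end{equation}
Lemma \ref{spaces}(1) now gives $\alpha\le C\varepsilon+C_A\varepsilon^{1/3}(\varepsilon+\alpha)^{2/3}$, so $\alpha\le C_A\varepsilon$. Then $\|h\|_Z\le C_A\varepsilon$ by \eqref{h}.

Altogether $\beta(t_*)\le C_A\varepsilon$, which is at most $\beta_0/2$ if $\varepsilon_0$ is small. As $\beta$ is continuous and $\beta(0)\le\varepsilon$, these bounds hold for all time. The truncation is therefore never active, and $F$ is a global mild solution. Proposition \ref{key} gives (3). Applying (3) to $m$ and to the translates of $F$, and using \eqref{g} and the bound on $\|h\|_Z$, gives (1).

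\smallskip
\noindent$\bullet$ {\bf Step 2.} \emph{The total heat flux.}
Averaging the equation in $x$ and using \eqref{moments}, we get
\begin{equation}\label{Qbar}
\frac{d\bar Q}{dt}=-Pr\,\overline{\nu q}-2\,\overline{\nu\Sigma U}.
\end{equation}
By Lemma \ref{structure}, $|\nu q-Q|+|\Sigma U|\le C|a||b|$. By \eqref{g} and \eqref{n},
\[
\|a\|\le C_A\varepsilon L^{1/2},\qquad \|b\|\le\|\tilde a\|\le C_A\varepsilon L^{1/2}e^{-\lambda_0t/L^2}.
\]
Hence
\[
|\bar Q|\le C_A\varepsilon/L,\qquad \Big|\frac{d\bar Q}{dt}+Pr\,\bar Q\Big|\le C_A\varepsilon^2L^{-2}e^{-\lambda_0t/L^2}.
\]
Take $\lambda=\lambda_0/3$. Integrating, we see that $\bar Q$ has a limit $q_\infty$, with $|\bar Q-q_\infty|\le C_A\varepsilon e^{-\mu t}$ and $|q_\infty|\le C_A\varepsilon/L$. If $Pr>0$, then $q_\infty=0$.

\smallskip
\noindent$\bullet$ {\bf Step 3.} \emph{Convergence.}
Let $h_1=h-q_\infty\cdot\psi$. Then
\[
(\tr+\nu)h_1=\nu(\Sh-m-q_\infty\cdot\psi),\qquad h_1(0)=-q_\infty\cdot\psi .
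\]
Since $Pr\,q_\infty=0$, Lemma \ref{structure} gives
\begin{equation}\label{source}
e^{|v|^2/3}|\Sh-m-q_\infty\cdot\psi|\le C(|b|+|Q-q_\infty|)\le C|\tilde h|_H+C_A\varepsilon e^{-\mu t}.
\end{equation}
By Lemma \ref{spaces}(1) and \eqref{n}, $\||\tilde h|_H\|_{L^6}\le C_A\varepsilon e^{-\mu t}$. As $\mu<\frac14$, the argument of \eqref{aver} applied to $h_1$ yields $\||h_1|_H\|_\infty\le C_A\varepsilon e^{-\mu t}$. The same bound then holds for $\tilde h=\tilde h_1$. We insert it into \eqref{source} and integrate along characteristics once more:
\begin{equation}\label{decay}
\|h(t)-q_\infty\cdot\psi\|_Z\le C_A\varepsilon e^{-\mu t}.
\end{equation}
Together with \eqref{g}, this proves (2). \qed

\subsection{Proof of Corollary \ref{large}}
In the rescaled variables, $\|\phi\|\le\varepsilon_1$. The function $F_0(x-tv,v)$ is at least $A^{-1}\mathbf 1_{|v|\le1}$ and is bounded in $X^\infty$. Its density and temperature are thus bounded below, and its moments lie in a compact subset of $\mathcal A$ that depends only on $A$. Truncate outside a compact neighborhood of this set and of $0$. By \eqref{lip}, for $t\le1$,
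\[
\|F(t)-F_0(x-tv,v)\|_{X^\infty}\le C_At,\qquad \|f(t)\|_{X^2}\le C_A\varepsilon_1 .
\]
Let $\varepsilon_0\le 1$ be the threshold of Theorem \ref{main} for the amplitude $A_1=1+A\int\jv^{-4}dv$. Fix $t_0\in(0,1]$ so small that the truncation is inactive on $[0,t_0]$ and $C_At_0\le\varepsilon_0/2$. Then $\|f(t_0)\|_{X^\infty}\le A_1$. Lemma \ref{spaces}(3), with $p=2$ and $r\ge t_0$, gives
\[
\|f(t_0)\|_*\le\varepsilon_0/2+C_A(1+t_0^{-3/2})\varepsilon_1 .
\]
For small $\varepsilon_1$, Theorem \ref{main} applies from time $t_0$. \qed

\section{Optimality of the radius}
\subsection{Proof of Theorem \ref{sharp}(1)}\label{s:shear}
Here we use the original variables. Let $s$ and $R_1$ be large numbers to be chosen, and let $\epsilon=R_1\tau_0\le1$. For $0\le t\le t_1=s/\epsilon$, set
\[
\rho=1,\qquad U=\epsilon\big(\sin x_2,\ 0,\ \sin(x_1-\epsilon t\sin x_2)\big),\qquad T=1-\epsilon^2/3 .
\]
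Then $\operatorname{div}U=0$ and $\partial_tU+U\cdot\nabla U=0$. So the corresponding Maxwellian satisfies
\[
(\tr)\M=T^{-1}\M\,(v-U)\otimes(v-U):\nabla U .
\]
This function is even in $v-U$, and it has zero mass and energy because $\nabla U$ is traceless. Therefore
\[
V=\M-\tau_0T^{-w}(\tr)\M
\]
has fields $(1,U,T)$ and $q=0$. In particular, $V-m$ is normalized and $\Sh(V)=\M$ for every $Pr$. Thus $V$ solves \eqref{eq} up to the residual $-\tau_0T^{-w}(\tr)^2\M$, whose $X^\infty$ norm is at most $C_s\tau_0\epsilon$. Also $\|V-m\|_{X^\infty}+\|V-m\|_B\le C_s\epsilon$. Take $R=2C_sR_1$, and suppose that the assertion in the theorem is true. Denote the flow by $\Phi_t$.

Let $\theta=t_1/N$. For large $N$, \eqref{lip} and Gronwall's lemma give
\[
\|\Phi_\theta V(k\theta)-V((k+1)\theta)\|_{X^\infty}\le2\theta C_s\tau_0\epsilon,\qquad 0\le k<N .
\]
Both states then lie in the ball of radius $R\tau_0$. Apply $\Phi_{t_1-(k+1)\theta}$ to them, use \eqref{stab}, and sum over $k$. This gives
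\[
\|\Phi_{t_1}V(0)-V(t_1)\|_{X^2}\le C_*C_s'\tau_0 .
\]
Now take $y=e_2/s$. Since $\|\delta_yV(0)\|_{X^2}\le C\epsilon/s$, another use of \eqref{stab} yields
\[
\epsilon^{-1}\|\delta_yU_3(t_1)\|_{L^2}\le\epsilon^{-1}\|\delta_yV(t_1)\|_{X^2}\le CC_*/s+2C_*C_s'/R_1 .
\]
The square of the left side equals
\[
(2\pi)^2\int_0^{2\pi}\Big(1-\cos\big(s\sin(x_2+1/s)-s\sin x_2\big)\Big)dx_2 .
\]
As $s\to\infty$, this tends to $(2\pi)^2\int_0^{2\pi}(1-\cos(\cos x_2))dx_2>0$. Choosing first $s$ and then $R_1$ large gives a contradiction. \qed

\subsection{Proof of Theorem \ref{sharp}(2)}
We return to the rescaled variables. Put $\xi=1/L$ and $F_s=m+s\xi\psi_1$, with $s=12$. Consider a perturbation $e^{\xi^2\omega t+i\xi x_1}\varphi(v)$, where $\omega\in\mathbb C$ and $\varphi$ is odd in $v_2$ and even in $v_3$. Since $\Sigma=0$ and $U=0$ for $F_s$, \eqref{fields} shows that among $\rho,U,T,q$ only $U_2$ and $q_2$ vary to first order. Their amplitudes are
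\begin{equation}\label{consist}
p_1=\int v_2\varphi\,dv,\qquad p_2=\int v_2(|v|^2-5)\varphi\,dv .
\end{equation}
The variation of $\Sh$ is $-p_1\partial_{v_2}F_s+p_2\psi_2$. The variation of $\nu$ does not contribute, because $\Sh(F_s)=F_s$. The linearized equation is therefore
\[
\varphi=\frac{p_1\big(v_2+\frac{s\xi}{10}v_1v_2(|v|^2-7)\big)+\frac{p_2}{10}v_2(|v|^2-5)}{1+i\xi v_1+\xi^2\omega}\,m .
\]
Insert this into \eqref{consist} and use the expansion
\[
(1+i\xi v_1+\xi^2\omega)^{-1}=1-i\xi v_1-\xi^2(\omega+v_1^2)+O(\xi^3\jv^3),
\]
which is locally uniform in $\omega$. The terms of order $1$ cancel, and those of order $\xi$ vanish by parity in $v_1$. Under the probability measure $v_1^2v_2^2m\,dv$, the variable $|v|^2$ has mean $7$ and variance $14$. After division by $-\xi^2$, \eqref{consist} becomes
\[
\left[\begin{pmatrix}\omega+1&\frac15\\[2pt]2+\frac{7is}5&\omega+\frac95\end{pmatrix}+O(\xi)\right]\begin{pmatrix}p_1\\p_2\end{pmatrix}=0,
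\]
with entries holomorphic in $\omega$. The limiting determinant is $(\omega+\frac75)^2-\frac1{25}(14+7is)$. It has a root with positive real part, since
\[
\big(\operatorname{Re}\sqrt{14+84i}\big)^2=7+7\sqrt{37}>49 .
\]
By Hurwitz's theorem such a root persists for small $\xi$. This gives a growing mode.

For the nonlinear statement we use \cite[Theorem 5.1.5]{Henry}: if a continuous map near $0$ in a real Banach space has the form $x\mapsto\mathsf Ax+O(\|x\|^2)$, where $\mathsf A$ is bounded and linear with spectral radius greater than $1$, then $0$ is an unstable fixed point. By \eqref{lip} and \eqref{taylor}, this applies to the time-one map at $F_s$ on the normalized subspace of $X^\infty$. \qed

\section{The limiting state and positivity}
In this section $Pr$, $L$ and $A$ are fixed, and constants may depend on them.

\subsection{Proof of Theorem \ref{zero}}
(1) For normalized $f_0$ small in $X^\infty$, \eqref{Qbar} gives
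\[
q_\infty=\bar Q(f_0)+\mathcal D(f_0),\qquad \mathcal D(f_0)=-2\int_0^\infty\overline{\nu\Sigma U}\,dt .
\]
Both $\Sigma$ and $U$ vanish for the limiting state. So Theorem \ref{main}(2) implies
\begin{equation}\label{SU}
|\Sigma|+|U|\le C\|f_0\|_{X^\infty}e^{-\mu t}.
\end{equation}
Combining this with \eqref{stab}, we get
\[
|\mathcal D(f_0)-\mathcal D(f_0')|\le C(\|f_0\|_{X^\infty}+\|f_0'\|_{X^\infty})\|f_0-f_0'\|_{X^\infty},\qquad \mathcal D(0)=0 .
\]
For $f\in X_0$ and $f_0=f+p\cdot\psi$, the condition $q_\infty=0$ reads $p=-\mathcal D(f+p\cdot\psi)$. If $r$ is small and $\|f\|_{X^\infty}\le r$, the right side is a contraction of $\{|p|\le r\}$. Its unique fixed point $\mathfrak p(f)$ is Lipschitz in $f$ and is $O(\|f\|_{X^\infty}^2)$.

(2) Let $e^{t\mathcal L}$ be the flow linearized at $m$. By \eqref{taylor} and \eqref{SU}, the moments $\sigma$ and $j$ of $e^{t\mathcal L}f$ are bounded by $C\|f\|_{X^\infty}e^{-\mu t}$ for normalized $f$. By dominated convergence,
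\[
\lim_{\epsilon\to0}\epsilon^{-2}\mathcal D(\epsilon f)=\mathcal B(f):=-2\int_0^\infty\overline{\sigma(e^{t\mathcal L}f)\,j(e^{t\mathcal L}f)}\,dt,
\]
and $\mathcal B$ is a continuous quadratic map.

Consider the functions $\operatorname{Re}(e^{ix_1/L}\varphi)$ with complex $\varphi\in L^1(\jv^3dv)$. They form a subspace of $X_0$ that is invariant under $e^{t\mathcal L}$, and the flow is strongly continuous on it. For $f=\cos(x_1/L)(v_2+v_1v_2)m$ we have
\[
\frac d{dt}\mathcal B(e^{t\mathcal L}f)\Big|_{t=0}=2\,\overline{\sigma(f)j(f)}=e_1 .
\]
So $\mathcal B$ does not vanish identically on this subspace. By density, $\mathcal B(f_1)\neq0$ for some $f_1=\operatorname{Re}(e^{ix_1/L}\varphi)$ with $\varphi\in C_c^\infty$. For $f_0=\epsilon f_1$ we get $q_\infty=\epsilon^2\mathcal B(f_1)+o(\epsilon^2)\ne0$. \qed

\subsection{Proof of Theorem \ref{sign}}
If $q_\infty\ne0$, then $m+q_\infty\cdot\psi$ is negative on an open set. By Theorem \ref{main}(2), $F(t)$ then takes negative values for all large $t$. This proves the necessity in (2). With Theorem \ref{zero}(2), it also proves (1) for $Pr=0$.

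For the other values $Pr\ne1$, choose $f_1=f_1(v)\in C_c^\infty$ with $b(f_1)=0$ and $Q(f_1)=e_1$. By the last assertion of Lemma \ref{structure}, the solution is
\[
F=m+\epsilon e^{-t}f_1+\epsilon(e^{-Pr\,t}-e^{-t})\psi_1 .
\]
For every $t>0$ it is negative at some large velocities. This completes the proof of (1).

It remains to prove the sufficiency in (2). If $q_\infty=0$, then $|q|\le C\epsilon e^{-\mu t}$ by \eqref{g} and \eqref{decay}. The target $\Sh$ can be negative only where $C|q|\jv^3\ge1$. For small $\epsilon$, this forces $|v|^2\ge12c_1\epsilon^{-2/3}e^{2\mu t/3}$ with some $c_1>0$. Since $|\Sh|\le Ce^{-|v|^2/3}$, we get
\[
\Sh\ge-Ce^{-|v|^2/4}\exp\big(-c_1\epsilon^{-2/3}e^{2\mu t/3}\big).
\]
We integrate along a characteristic, using $\nu\le2$ and the inequality $xy\ge(x+y)/2$ for $x,y\ge1$:
\[
e^{\int_0^t\nu(s,x+sv)ds}F(t,x+tv,v)\ge F_0(x,v)-Ce^{-\frac{|v|^2}4-\frac{c_1}2\epsilon^{-2/3}}\int_0^\infty\exp\Big(2s-\frac{c_1}2e^{2\mu s/3}\Big)ds .
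\]
The integral is finite. With $c=c_1/4$ and $\epsilon$ small, the right side is non-negative. \qed

\begin{thebibliography}{99}
\bibitem{BKLY} G.-C. Bae, G. Ko, D. Lee and S.-B. Yun, Large amplitude problem of BGK model: relaxation to quadratic nonlinearity, arXiv:2301.09857.
\bibitem{BY} G.-C. Bae and S.-B. Yun, The Shakhov model near a global Maxwellian, arXiv:2111.01090.
\bibitem{BT} C. Bardos and E. S. Titi, Loss of smoothness and energy conserving rough weak solutions for the 3d Euler equations, Discrete Contin. Dyn. Syst. Ser. S 3 (2010).
\bibitem{BU} C. Bardos and S. Ukai, The classical incompressible Navier--Stokes limit of the Boltzmann equation, Math. Models Methods Appl. Sci. 1 (1991).
\bibitem{BGK} P. L. Bhatnagar, E. P. Gross and M. Krook, A model for collision processes in gases. I, Phys. Rev. 94 (1954).
\bibitem{Bre} A. Bressan, \emph{Hyperbolic Systems of Conservation Laws}, Oxford Univ. Press, 2000.
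\bibitem{BMM} M. Briant, S. Merino-Aceituno and C. Mouhot, From Boltzmann to incompressible Navier--Stokes in Sobolev spaces with polynomial weight, Anal. Appl. 17 (2019).
\bibitem{Caf} R. E. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation, Comm. Pure Appl. Math. 33 (1980).
\bibitem{CGT} K. Carrapatoso, I. Gallagher and I. Tristani, The Navier--Stokes limit of kinetic equations for low regularity data, arXiv:2503.12046.
\bibitem{DM} R. J. DiPerna and A. J. Majda, Oscillations and concentrations in weak solutions of the incompressible fluid equations, Comm. Math. Phys. 108 (1987).
\bibitem{DHWY} R. Duan, F. Huang, Y. Wang and T. Yang, Global well-posedness of the Boltzmann equation with large amplitude initial data, arXiv:1603.06037.
\bibitem{DWY} R. Duan, Y. Wang and T. Yang, Global existence for the ellipsoidal BGK model with initial large oscillations, arXiv:1607.01113.
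\bibitem{GMM} M. P. Gualdani, S. Mischler and C. Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem, M\'em. Soc. Math. Fr. 153 (2017).
\bibitem{Guo} Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains, Arch. Ration. Mech. Anal. 197 (2010).
\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{KPS} G. Karch, D. Pilarczyk and M. E. Schonbek, $L^2$-asymptotic stability of mild solutions to Navier--Stokes system in $\R^3$, arXiv:1308.6667.
\bibitem{Kaw} S. Kawashima, The Boltzmann equation and thirteen moments, Japan J. Appl. Math. 7 (1990).
\bibitem{KK} F. Kogelbauer and I. Karlin, Spectral analysis and hydrodynamic manifolds for the linearized Shakhov model, arXiv:2305.06612.
\bibitem{Kru} S. N. Kru\v{z}kov, First order quasilinear equations in several independent variables, Mat. Sb. 81 (1970).
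\bibitem{Lee} D. Lee, Constructive trend to equilibrium for low-regularity Boltzmann and BGK equations, arXiv:2611.23902.
\bibitem{ON} R. O'Neil, Convolution operators and $L(p,q)$ spaces, Duke Math. J. 30 (1963).
\bibitem{Per} B. Perthame, Global existence to the BGK model of Boltzmann equation, J. Differential Equations 82 (1989).
\bibitem{PP} B. Perthame and M. Pulvirenti, Weighted $L^\infty$ bounds and uniqueness for the Boltzmann BGK model, Arch. Ration. Mech. Anal. 125 (1993).
\bibitem{Shakhov} E. M. Shakhov, Generalization of the Krook kinetic relaxation equation, Fluid Dynamics 3 (1968).
\bibitem{SK} Y. Shizuta and S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, Hokkaido Math. J. 14 (1985).
\bibitem{Yun1} S.-B. Yun, Cauchy problem for the Boltzmann-BGK model near a global Maxwellian, J. Math. Phys. 51 (2010).
\bibitem{Yun2} S.-B. Yun, Ellipsoidal BGK model near a global Maxwellian, SIAM J. Math. Anal. 47 (2015).
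\end{thebibliography}
\end{document}
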